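\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\reg}{\mathcal{R}}
\newcommand{\wcr}{\overline{\mathcal{R}}}
\newcommand{\menu}{\mathcal{K}}
\newcommand{\con}{\mathcal{C}}
\newcommand{\stab}{\mathcal{S}}
\newcommand{\hist}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Robust Capital Budgeting with Many Projects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We characterize optimal prior-free capital budgeting when a biased manager runs any number of interacting projects under arbitrary convex constraints. The minimax regret over all randomized mechanisms is the limiting value of a tracking game that has no private information and no incentive constraints. With step size $\eta$, the game determines regret within a factor $1+\eta$ in every dimension, and its strategies yield the contracts. It follows that compensation can at most halve regret, and this bound is sharp. With polyhedral data there is a polynomial-time approximation scheme, but no fully polynomial one unless $\mathrm P=\mathrm{NP}$. For projects that share one budget, with moderate private benefits, we obtain closed forms. Optimal rationing limits a CES index of spending or permits nothing. When the upside is unbounded, optimal pay rewards both restraint and diversification.
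\end{abstract}

\section{Introduction}

A capital budget rarely finances a single project. A division head who receives funds decides how much to spend and where to spend it, and her private interests affect both decisions. Headquarters often has no reliable probabilities for her opportunities or her motives. Which budgeting procedure should it use?

\citet{HLYZ} answer this question for one project. They evaluate a procedure by its largest shortfall from informed investment and show that the best one is a spending cap, sometimes combined with a bonus that declines in spending. Their argument relies on investments being ordered, so that every mistake is an excess or a shortfall.

A second project introduces another mistake: the manager can move money from a profitable project to one that she enjoys. A cap on spending does nothing to prevent this. In the direct extension of their model with moderate private benefits, no cap on total spending improves on the better of full discretion and shutdown. Headquarters has to govern the composition of investment. This is a multidimensional screening problem, and in such problems it is usually unclear even which incentive constraints bind \citep{RC}.

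We study the problem for any compact convex set of investment plans and any convex sets of possible marginal profits and private benefits that contain zero. Our main result, Proposition \ref{prop:main}, replaces it by a game in which nature announces a sequence of target plans and headquarters adjusts a plan of its own. Headquarters is charged for the private benefits it takes away by moving and for the profit it forgoes by not moving. With step size $\eta$, the value $\Gamma_\eta$ of the game and the minimax regret $\reg^*$ over all randomized mechanisms satisfy
\[
\Gamma_\eta\le\reg^*\le(1+\eta)\Gamma_\eta .
\]
The factor depends on neither the number of projects nor the shape of the uncertainty. Each strategy in the game defines a contract. It permits the plans that the strategy visits, and it pays more at plans from which future tracking is cheaper. These contracts approach an optimal one as the step shrinks and the strategies become optimal.

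Two general consequences follow. First, capital rationing alone always comes within a factor of two of the best mechanism, and no smaller factor is valid. Second, with polyhedral data, a contract of any fixed accuracy can be found in time polynomial in the number of projects and extreme plans. A grid on the manager's types would be exponentially large. Computing the value to high accuracy is NP-hard, so an easily evaluated general formula should not be expected.

We do find formulas when $n$ projects share one budget. Without compensation, and with moderate private benefits and enough upside, the spending cap becomes a limit on a constant elasticity of substitution (CES) index of spending. No finite list of linear limits does as well. With compensation and unbounded upside, we give the optimal schedule for every $n$. It can pay a manager who exhausts the budget, provided she diversifies.

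\paragraph{Related literature.}
The closest paper is \citet{HLYZ}. We take from it the preferences, the objective, and the device of comparing environments that look alike to the manager. Its main model is our one-project case. Bayesian capital budgeting with empire building is studied by \citet{HR96}, and allocation across projects by \citet{HR98}. The regret criterion of \citet{Savage} is applied to pricing by \citet{BS} and to project choice by \citet{GS}.

Delegation of several decisions is studied with a prior over states by \citet{F14,F16} and \citet{Kleiner}. \citet{AGH} show that convex delegation sets are max--min optimal when the agent's trade-offs are unknown. Transfers have no value in their setting, whereas bounded private benefits make them useful here. \citet{He} solve prior-free delegation of one decision with quadratic losses. \citet{MNZ} give separability and symmetry conditions under which several such decisions should be delegated separately, in the spirit of \citet{Carroll}. We assume no separability, and our optimal contracts link the projects.

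Our method draws on several earlier ideas. \citet{BDa,BDb} bound robust guarantees by adding the gains from particular deviations to the designer's objective. Our deviations are indexed only by the plan that headquarters would prefer, which is what removes the type space. Our stable sets are self-generating in the manner of \citet{APS}. Rescaling payments to absorb errors in incentives resembles the discounts of \citet{MP}. The tracking game is a relative of the task systems of \citet{BLS}, and averaging over restarts is borrowed from online control \citep{LLWA}. We know of no earlier version of the equivalence or of the multi-project solutions.

\medskip
Section \ref{sec:model} sets out the model. Section \ref{sec:ration} treats the rationing of a shared budget, and Section \ref{sec:contracts} treats the general problem. The appendix contains the proofs.

\section{Model}\label{sec:model}

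\subsection{Projects, information, and preferences}

An investment plan is a point $k$ of a nonempty compact convex set $X\subset\R^n$. It yields net present value $\pi(k)$ and gives the manager a private benefit $b(k)$. With compensation $w\ge0$, headquarters receives $\pi(k)-w$ and the manager receives $\pi(k)+b(k)+w$. Compensation cannot depend on realized output.

Only the manager knows the \emph{environment} $(\pi,b)$. Headquarters knows that $\pi$ and $b$ are concave functions on $\R^n$ whose supergradients lie in sets $P$ and $G$, respectively. The set $P$ is closed and convex, and $G$ is compact and convex. Both contain $0$, so investment may break even and the manager may be unbiased. Neither function need be additive across projects. For $(p,g)\in P\times G$, the \emph{linear environment} $(p,g)$ has $\pi(k)=p\cdot k$ and $b(k)=g\cdot k$. We write $h_C(z)=\sup_{c\in C}c\cdot z$ for the support function of a set $C$. Note that $h_P,h_G\ge0$.

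Our leading example is the \emph{shared budget}
\begin{equation}\label{eq:shared}
X=\{k\in\R^n_+:|k|\le K\},\qquad P=[-1,\alpha]^n,\qquad G=[0,B]^n,
\end{equation}
where $|k|=\sum_jk_j$ and $K,\alpha,B>0$. A dollar invested earns at most $\alpha$ net, loses at most itself, and gives the manager a benefit of at most $B$. The model of \citet{HLYZ} is the case $n=1$.

\subsection{Mechanisms and minimax regret}

A \emph{mechanism} assigns to each reported environment a lottery over $X\times\R_+$ with finite expected payment, in such a way that truthful reporting is optimal. By the revelation principle, this covers all communication, randomization, and tie breaking. Regret in an environment is
\[
\max_{y\in X}\pi(y)-\mathbb E[\pi(k)-w].
\]
Let $\reg^*$ be the infimum over mechanisms of the supremum of regret over environments. Let $\reg_0^*$ be the same value when payments must be zero. Both are finite, since full discretion has regret at most $\max_{k,y\in X}h_G(k-y)$.

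\subsection{Direct contracts}

A \emph{contract} is a nonempty compact convex set $\con\subset X\times\R_+$ from which the manager picks a pair $(k,w)$. She always takes the highest payment attached to a plan, so a contract amounts to a convex set $\menu$ of permitted plans and a concave schedule $w(k)$.\footnote{Participation can be ignored when $0\in X$, $\pi(0)=b(0)=0$, and $b\ge0$ on $X$. A manager who weakly prefers $(0,0)$ to $(k,w)$ has $\pi(k)-w\le0$, so letting her opt out never raises regret.} Let $\wcr(\con)$ be the supremum of regret over all environments and all best responses.

\begin{lemma}[Reduction]\label{lem:reduce}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If in every linear environment some best response to $\con$ has regret at most $R$, then $\wcr(\con)\le R$.
\item $\reg^*=\min_{\con}\wcr(\con)$, and $\reg_0^*$ is the minimum over contracts without payments.
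\end{enumerate}
\end{lemma}

Thus randomization and favorable tie breaking are worth nothing to headquarters. We may use adverse ties to prove lower bounds and favorable ties to prove upper bounds.

\section{Least Regret Rationing of a Shared Budget}\label{sec:ration}

\subsection{Optimal budget set}

We begin with \eqref{eq:shared} and no compensation. Let $B\le1$, and define environment $E_j$ by
\[
p_j=\alpha,\quad g_j=0,\qquad p_i=\alpha-B,\quad g_i=B\quad(i\ne j).
\]
Project $j$ is the most profitable, but the manager values every project at $\alpha$ per dollar. If $n\ge2$ and total spending is capped at $\bar k$, she may spend all of it on the wrong project. Regret is then $\alpha(K-\bar k)+B\bar k$. This is an average of the regret $\alpha K$ from shutdown and the regret $BK$ from full discretion. The remedy is to let her spend more when she spreads her spending.

\begin{proposition}\label{prop:ration}
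Consider the shared budget \eqref{eq:shared}.
\begin{enumerate}[label=(\roman*)]
\item Suppose $B\le1$ and $\alpha>\frac{n-1}{n}B$. Let $\gamma=1+\frac{B}{n\alpha}$. Then $\reg_0^*=BK/\gamma$, and an optimal permitted set is
\begin{equation}\label{eq:ces}
\menu_0^*=\Bigl\{k\in\R^n_+:\Bigl(\frac1n\sum_{j}k_j^{\gamma}\Bigr)^{1/\gamma}\le\frac{K}{n\gamma}\Bigr\}.
\end{equation}
If $n\ge2$, no polytope attains $\reg_0^*$.
\item Suppose $B\le1$ and $\alpha\le\frac{n-1}{n}B$. Then $\reg_0^*=\alpha K$, attained by $\{0\}$.
\item Suppose $B\ge1+\alpha$ and $n\ge2$. Then
$\reg^*=\reg_0^*=\min\{\alpha,\frac{n-1}{n}(1+\alpha)\}K$.
This value is attained by the equal caps $[0,K/n]^n$ if $\alpha\ge n-1$, and by $\{0\}$ otherwise.
\end{enumerate}
\end{proposition}

Under \eqref{eq:ces}, a dollar in a neglected project uses little of the manager's allowance. If she still neglects a very profitable project, she must value the others highly. Her private benefits are bounded, so those projects cannot be very unprofitable. The exponent $\gamma$ makes this inference just strong enough.

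\subsection{Comparative statics}

In case (i), the manager may spend $K/\gamma$ if she splits it evenly, but only $n^{1/\gamma-1}K/\gamma$ on a single project. A higher $B$ or a lower $\alpha$ raises $\gamma$, which reduces the total and also the fraction of it that can be concentrated. For example, let $n=2$ and $\alpha=B=1$. The two limits are about $0.67K$ and $0.53K$. Regret is $2K/3$, against $K$ under any cap on total spending. For $n=1$, \eqref{eq:ces} is the cap of \citet{HLYZ}.

\section{Least Regret Contracts}\label{sec:contracts}

\subsection{From incentives to tracking}

We now allow compensation and general $X$, $P$, and $G$. Consider a contract with regret at most $R$. Suppose that in the linear environment $(p,g)$ the manager picks $(k',w')$ when $(k,w)$ is also available. For every plan $y$,
\begin{equation}\label{eq:two}
(p+g)\cdot(k-k')\le w'-w,\qquad p\cdot(y-k')\le R-w'.
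\end{equation}
Fix $\eta\in(0,1]$ and add $\eta$ times the second inequality to the first. The supremum of the left side over $P\times G$ is
\begin{equation}\label{eq:cost}
c_\eta(k,k',y)=h_G(k-k')+h_P\bigl(k-k'+\eta(y-k')\bigr)\in[0,\infty].
\end{equation}
We read this as the cost of moving from $k$ to $k'$ when the target is $y$. The first term is the largest private benefit that the move takes away. The second vanishes at
\[
T(k,y)=\frac{k+\eta y}{1+\eta},
\]
which is one step toward the target. It charges any departure from this step at the worst possible marginal profit.

Call a nonempty set $\stab\subseteq X\times[0,R]$ \emph{$(\eta,R)$-stable} if, for every $(k,w)\in\stab$ and every $y\in X$, some $(k',w')\in\stab$ satisfies
\begin{equation}\label{eq:stable}
c_\eta(k,k',y)\le(R-w)-(1-\eta)(R-w').
\end{equation}
This looks much stronger than \eqref{eq:two}, because a single successor must work for all environments. The next lemma shows that the two requirements are almost the same.

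\begin{lemma}[Stability]\label{lem:stable}
Let $\eta\in(0,1]$.
\begin{enumerate}[label=(\roman*)]
\item Every contract with $\wcr(\con)\le R$ is $(\eta,R)$-stable.
\item If $\stab$ is $(\eta,R)$-stable, the closed convex hull of $\{(k,(1-\eta)w):(k,w)\in\stab\}$ is a contract with regret at most $(1+\eta)R$. Here it suffices to check stability for targets $y$ in a set whose convex hull is $X$.
\end{enumerate}
\end{lemma}

\subsection{Optimal policy}

In the \emph{tracking game}, headquarters first picks $k_0\in X$. In each round $t\ge1$, nature announces $y_t\in X$. Headquarters then picks $k_t\in X$ and pays $c_t=c_\eta(k_{t-1},k_t,y_t)$. A strategy $\sigma$ assigns a plan $\sigma(\hist)$ to every finite history $\hist$ of targets, including the empty one. After a history of length $\tau$, its worst continuation cost is
\[
W_\sigma(\hist)=\sup_{y_{\tau+1},y_{\tau+2},\dots}\ \sum_{t\ge1}(1-\eta)^{t-1}c_{\tau+t},
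\]
where only the first term is present if $\eta=1$. Define
\[
\Gamma_\eta=\inf_\sigma\sup_{\hist}W_\sigma(\hist),
\qquad
\Gamma^0_\eta=\inf_\sigma\sup_{y_1,y_2,\dots}\sup_{t\ge1}\frac{c_t}{\eta}.
\]
The rounds are a device for calculation. The firm still invests only once.

\begin{proposition}[Main result]\label{prop:main}
For all $X$, $P$, $G$ as in Section \ref{sec:model} and all $\eta\in(0,1]$,
\[
\Gamma_\eta\le\reg^*\le(1+\eta)\Gamma_\eta,
\qquad
\Gamma^0_\eta\le\reg_0^*\le(1+\eta)\Gamma^0_\eta .
\]
In particular, $\reg^*=\lim_{\eta\downarrow0}\Gamma_\eta$ and $\reg_0^*=\lim_{\eta\downarrow0}\Gamma^0_\eta$.

Moreover, let $\sigma$ be a strategy with $\Gamma=\sup_{\hist}W_\sigma(\hist)<\infty$. The closed convex hull of the pairs
\begin{equation}\label{eq:contract}
k=\sigma(\hist),\qquad w=(1-\eta)\bigl(\Gamma-W_\sigma(\hist)\bigr)
\end{equation}
is a contract with regret at most $(1+\eta)\Gamma$. If $\eta\to0$ and $\Gamma-\Gamma_\eta\to0$, these contracts have Hausdorff limit points, and every limit point is optimal among all mechanisms.
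\end{proposition}

The two values show what compensation accomplishes. Under pure rationing, headquarters must keep the cost of every round low. With compensation, it need only keep a discounted average low. The payment at a plan is the part of the regret allowance that tracking from that plan does not need. Limited liability excludes the plans that would need more than the whole allowance, and this exclusion is the general form of a spending cap.

At $\eta=1$, the contract in Lemma \ref{lem:stable}(ii) pays nothing. This bounds the value of compensation.

\begin{corollary}\label{cor:two}
Multiplying all payments in a contract by $1-\eta$ multiplies its worst-case regret by at most $1+\eta$. Consequently,
\[
\reg^*\le\reg_0^*\le2\reg^*.
\]
The factor $2$ cannot be lowered, even for $n=2$.
\end{corollary}

\subsection{Explicit compensation schedules}

When headquarters has no bound on marginal profits, it must always move to $T(k,y)$, and only nature has choices. The game then becomes a control problem. A \emph{control} is a family $\nu=(\nu_t)_{t\ge0}$ of finitely supported distributions on $X$ that is piecewise constant in $t$, with finitely many pieces. Let $\bar y_t$ be the mean of $\nu_t$, and define
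\begin{equation}\label{eq:J}
J(k)=\sup_\nu\int_0^\infty e^{-t}\,\mathbb E_{y\sim\nu_t}\bigl[h_G(k_t-y)\bigr]\,dt,
\qquad \dot k_t=\bar y_t-k_t,\quad k_0=k.
\end{equation}
Each $k_t$ is affine in $k$, so $J$ is convex. It is also Lipschitz. Let $\bar J=\max_XJ$.

\begin{proposition}\label{prop:J}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every $P$, the contract that permits all of $X$ and pays $w^*(k)=\bar J-J(k)$ has regret at most $\bar J$.
\item Suppose $\frac12g-g'\in P$ for all $g,g'\in G$. Then every contract with regret at most $R$ pays at most $R-J(k)$ at each permitted plan $k$.
\item If $P=\R^n$, then $\reg^*=\bar J$, and $w^*$ is the pointwise largest optimal schedule.
\end{enumerate}
\end{proposition}

For a shared budget, the control problem can be solved explicitly. Write $x=k/K$. For $s\in(0,1]$, let $\ell(s)$ be the largest number in $[0,\frac13]$ with $\sum_j(\ell(s)-sx_j)^+\le1-s$, and put $z_j(s)=\max\{sx_j,\ell(s)\}$.

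\begin{proposition}\label{prop:shared}
For the shared budget \eqref{eq:shared},
\begin{equation}\label{eq:Jshared}
J(k)=BK\sum_{j=1}^n\Bigl[\frac{x_j^2}{2}+\int_0^1\Bigl(z_j(s)-\frac32z_j(s)^2\Bigr)ds\Bigr],
\end{equation}
and $\bar J=\rho_nBK$, where
\[
\rho_1=\frac{14}{27},\qquad\rho_2=\frac23,\qquad\rho_n=1-\frac{n+1}{2n^2}\quad(n\ge3).
\]
If $B\le1$ and $\alpha\ge B/2$, then
\[
\frac{2\alpha}{2\alpha+B}\,\rho_nBK\le\reg^*\le\rho_nBK.
\]
Hence $w^*=\rho_nBK-J$ is exactly optimal when $B\le1$ and $P=[-1,\infty)^n$.
\end{proposition}

The schedule $w^*$ is nonincreasing, symmetric, and concave. For a given total, it therefore pays most for an even split. It pays nothing when one project takes the whole budget. For $n\ge3$, it pays $\frac{n-1}{2n^2}BK$ when the whole budget is split evenly.

For $n=1$ and $k\ge K/3$, \eqref{eq:Jshared} gives $J(k)=Bk/2+BK^2/(54k)$, as in the schedule of \citet{HLYZ}. The game explains their cutoff $K/3$. Nature first pulls investment down to that level. It then holds it there by mixing the targets $0$ and $K$, so that headquarters keeps paying for reversals.

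\subsection{Computation}

Let $X$ be the convex hull of $N$ given rational points, and let $P$ and $G$ be polytopes given by rational inequalities. A shared budget has $N=n+1$. We measure accuracy relative to the range of payoffs,
\[
\Delta=\max_{k,k'\in X}\{h_P(k-k')+h_G(k-k')\}.
\]

\begin{proposition}\label{prop:compute}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For each integer $m\ge1$, one linear program gives $\reg^*$ within $7\Delta/m$, together with a contract whose regret is at most $\reg^*+7\Delta/m$. Its size is $N^{m^2+1}$ times a polynomial in $m$ and the input size.
\item Unless $\mathrm P=\mathrm{NP}$, no algorithm computes $\reg^*$ within $7\Delta/m$ in time polynomial in $m$ and the input size.
\end{enumerate}
\end{proposition}

Part (i) holds because headquarters loses little in the tracking game by remembering only the last $m^2$ targets.

\subsection{Discussion and extensions}

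Concavity is needed only to dispense with lotteries. With finitely many plans and arbitrary payoffs, let $X$ be the simplex of lotteries over plans, and let $p$ and $g$ list the payoffs of the plans. The proof of Lemma \ref{lem:reduce} shows that linear environments alone determine the value. Proposition \ref{prop:main} therefore also covers fixed costs, indivisibilities, and increasing returns, as long as the sets of possible payoff vectors satisfy our assumptions on $P$ and $G$.

Our closed forms do not cover every shared budget. For $n\ge2$, we have none for rationing when $1<B<1+\alpha$, or for compensation when $\alpha$ is finite and $B<1+\alpha$. Propositions \ref{prop:main} and \ref{prop:compute} apply to those cases. We also do not treat competing managers or output-contingent pay.

\section{Conclusion}

Without a prior, screening a manager who runs many projects is equivalent to tracking a sequence of target plans. The plans that headquarters is prepared to visit determine the manager's authority, and the cost of continuing from them determines her pay. Rationing alone is always within a factor of two of the optimum. When projects compete for the same funds, however, both rationing and pay should depend on how spending is divided as well as on its total.

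\appendix

\section{Proof of Lemma \ref{lem:reduce}}

\textbf{Part (i).} Let $(k,w)$ be any best response in any environment $(\pi,b)$. By the first-order condition for concave maximization and the sum rule \citep[Theorems 27.4 and 23.8]{Rock}, there are supergradients $p\in P$ of $\pi$ and $g\in G$ of $b$ at $k$ such that $(k,w)$ is also a best response in the linear environment $(p,g)$. By concavity, regret in $(\pi,b)$ is at most $h_X(p)-p\cdot k+w$.

For $s\in(0,1)$, the pair $(s^2p,sg)$ lies in $P\times G$. Let $(k_s,w_s)$ be a best response there with regret at most $R$. Then
\[
(p+g)\cdot(k-k_s)+w-w_s\ge0,\qquad
(s^2p+sg)\cdot(k_s-k)+w_s-w\ge0.
\]
Multiply the first inequality by $s$, add the second, and divide by $1-s$. This gives $sp\cdot(k-k_s)\ge w-w_s$. Hence
\[
w-sp\cdot k\le w_s-sp\cdot k_s\le R-s^2h_X(p)-(s-s^2)\,p\cdot k_s.
\]
Since $X$ is bounded, letting $s\uparrow1$ yields $h_X(p)-p\cdot k+w\le R$.

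\medskip\noindent
\textbf{Part (ii).} A contract with a selection of best responses is a mechanism, so $\wcr(\con)\ge\reg^*$. Conversely, take a mechanism with regret at most $R$. Its expected outcomes in linear environments lie in $X\times[0,R]$, because regret is at least the expected payment. Let $\con$ be their closed convex hull. By incentive compatibility and linearity, each of these outcomes is a best response to $\con$ in its own environment, with regret at most $R$. Part (i) gives $\wcr(\con)\le R$.

Finally, consider contracts $\con_i$ with $\wcr(\con_i)\le R_i\to R$. In the environment $(0,0)$ the manager takes the largest payment, so $\con_i\subseteq X\times[0,R_i]$. By Blaschke's selection theorem, a subsequence converges in the Hausdorff metric to a contract $\con$. In each linear environment, a limit point of best responses along this subsequence is a best response to $\con$ with regret at most $R$. Thus $\wcr(\con)\le R$ by part (i), and the minimum is attained. All these constructions preserve the absence of payments. \hfill\qedsymbol

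\section{Proof of Proposition \ref{prop:ration}}

Normalize $K=1$.

\medskip\noindent
\textbf{Step 1: The lower bound for $B\le1$.} Fix a permitted set, and let $k$ maximize $|k|$ on it. This plan is a best response in $(p,g)=(-B\one,B\one)$ and in every $E_j$. Its regrets in these environments are
\begin{equation}\label{eq:regrets}
B|k|\qquad\text{and}\qquad\alpha(1-|k|)+B(|k|-k_j).
\end{equation}
Averaging the second expression over $j$ shows that worst-case regret is at least
\[
\max\Bigl\{B|k|,\ \alpha-\Bigl(\alpha-\frac{n-1}{n}B\Bigr)|k|\Bigr\}.
\]
In case (ii), this is at least $\alpha$, which $\{0\}$ attains. In case (i), the first term is strictly increasing in $|k|$ and the second is strictly decreasing. Both equal $B/\gamma$ at $|k|=1/\gamma$.

\medskip\noindent
\textbf{Step 2: The CES set attains the bound.} Let $a=1/(n\gamma)$. By Jensen's inequality, $|k|\le na=1/\gamma$ on $\menu_0^*$, so $\menu_0^*\subseteq X$. Fix a linear environment and a best response $k$, and put $v=p+g$. Any coordinate of $k$ can be reduced to zero, so $v_ik_i\ge0$ for every $i$. We show that regret is at most $B|k|$.

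If $p\le0$, regret is $-p\cdot k=g\cdot k-v\cdot k\le B|k|$. Otherwise let $p_j=\max_ip_i>0$. Then $v_j>0$. The equality case of H\"older's inequality gives $\sum_i(k_i/a)^\gamma=n$ and $v_i^+=\lambda(k_i/a)^{\gamma-1}$ for all $i$, with $\lambda>0$. Hence $v\cdot k=\lambda/\gamma$. The convex function $u^{1-\gamma}$ lies above its tangent at $u=1$, so
\[
\theta:=\frac{v\cdot k}{v_j}=\frac{(k_j/a)^{1-\gamma}}{\gamma}
\ge1-\frac{(\gamma-1)k_j}{\gamma a}=1-\frac{Bk_j}{\alpha}.
\]
Also $\theta\ge k_j$, because $v\cdot k\ge v_jk_j$. Regret is therefore
\[
p_j-v\cdot k+g\cdot k\le p_j(1-\theta)+g_j(k_j-\theta)+B(|k|-k_j)\le B|k|\le B/\gamma.
\]
Lemma \ref{lem:reduce} extends this bound to all environments.

\medskip\noindent
\textbf{Step 3: Polytopes fail.} Suppose that $n\ge2$ and a polytope is optimal in case (i). By Step 1, every maximizer of $|k|$ has $|k|=1/\gamma$, and all the regrets in \eqref{eq:regrets} equal $B/\gamma$. Thus $a\one$ is the unique maximizer. A unique maximizer of a linear function on a polytope remains optimal under small changes in that function. In $E_1$, lower $p_2$ by a small $\varepsilon>0$, which is admissible because $\alpha-B>-1$. The manager still picks $a\one$, and regret rises to $B/\gamma+\varepsilon a$. This is a contradiction.

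\medskip\noindent
\textbf{Step 4: Case (iii).} For each $j$, take $p_j=\alpha$, $g_j=0$, and $p_i=-1$, $g_i=1+\alpha$ for $i\ne j$. Under any contract, these environments have a common best response $(k,w)$. Its regrets are at least $\alpha(1-k_j)+|k|-k_j$. The average of these bounds is affine in $|k|$. It equals $\alpha$ at $|k|=0$ and $\frac{n-1}{n}(1+\alpha)$ at $|k|=1$, which proves the lower bound.

The set $\{0\}$ has regret $\alpha$. Suppose $\alpha\ge n-1$, and permit $[0,1/n]^n$. If $p\le0$, regret is at most $1\le\frac{n-1}{n}(1+\alpha)$. If $p_j=\max_ip_i>0$, then $k_j=1/n$, and regret is at most $\alpha\frac{n-1}{n}+\frac{n-1}{n}$. \hfill\qedsymbol

\section{Proof of Lemma \ref{lem:stable}}

\textbf{Part (i).} The environment $(0,0)$ shows that $\con\subseteq X\times[0,R]$. Fix $(k,w)\in\con$ and $y\in X$. Let $P_r$ be the intersection of $P$ with the closed ball of radius $r$ about zero. Consider a two-player game. One player chooses $(p,g)\in P_r\times G$ to maximize
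\[
(p+g)\cdot(k-k')+\eta\,p\cdot(y-k').
\]
The other chooses $(k',w')\in\con$ to maximize $(p+g)\cdot k'+w'$. The strategy sets are nonempty, compact, and convex. Each payoff is continuous, and affine in the player's own choice. Kakutani's theorem therefore gives a pure equilibrium.

In equilibrium, $(k',w')$ is a best response in the environment $(p,g)$, so \eqref{eq:two} holds. The first player's payoff is thus at most $w'-w+\eta(R-w')$. Since that player is maximizing,
\[
h_G(k-k')+h_{P_r}\bigl(k-k'+\eta(y-k')\bigr)\le(R-w)-(1-\eta)(R-w').
\]
The points $(k',w')\in\con$ satisfying this inequality form a nonempty compact set that shrinks as $r$ grows. Any point in the intersection of these sets satisfies \eqref{eq:stable}.

\medskip\noindent
\textbf{Part (ii).} The function $c_\eta$ is lower semicontinuous and $\stab$ is bounded, so the closure of $\stab$ is stable for the same targets. We may thus assume that $\stab$ is compact. Fix a linear environment $(p,g)$. Some best response to the new contract has the form $(k,(1-\eta)w)$ with $(k,w)\in\stab$. Choose one of the given targets $y$ that maximizes $p\cdot y$ over $X$, and take $(k',w')$ from \eqref{eq:stable}.

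We have $k-k'+\eta(y-k')=(1+\eta)(k-k')+\eta(y-k)$, and $p/(1+\eta)\in P$. Evaluating the two support functions at $g$ and $p/(1+\eta)$ gives
\begin{align*}
c_\eta(k,k',y)&\ge(p+g)\cdot(k-k')+\frac{\eta}{1+\eta}\,p\cdot(y-k)\\
&\ge(1-\eta)(w'-w)+\frac{\eta}{1+\eta}\,p\cdot(y-k),
\end{align*}
where the second line uses the manager's optimality. Comparing with \eqref{eq:stable}, we obtain $p\cdot(y-k)\le(1+\eta)(R-w)$. Regret is therefore at most
\[
(1+\eta)(R-w)+(1-\eta)w\le(1+\eta)R.
\]
Lemma \ref{lem:reduce}(i) completes the proof. \hfill\qedsymbol

\section{Proofs of Proposition \ref{prop:main} and Corollary \ref{cor:two}}

\paragraph{Proof of Proposition \ref{prop:main}.}
An optimal contract exists by Lemma \ref{lem:reduce}, and it is $(\eta,\reg^*)$-stable by Lemma \ref{lem:stable}(i). Start at any of its points, and answer each target with a successor satisfying \eqref{eq:stable}. Then
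\[
c_t\le(\reg^*-w_{t-1})-(1-\eta)(\reg^*-w_t),\qquad 0\le w_t\le\reg^*.
\]
The discounted sum of costs after any round $\tau$ telescopes and is at most $\reg^*-w_\tau$. Hence $\Gamma_\eta\le\reg^*$. For an optimal contract without payments, the same construction gives $c_t\le\eta\reg_0^*$. Hence $\Gamma^0_\eta\le\reg_0^*$.

Conversely, let $\sigma$ have value $\Gamma<\infty$. By the definition of $W_\sigma$,
\[
W_\sigma(\hist)\ge c_\eta\bigl(\sigma(\hist),\sigma(\hist,y),y\bigr)+(1-\eta)W_\sigma(\hist,y).
\]
The pairs $(\sigma(\hist),\Gamma-W_\sigma(\hist))$ therefore form an $(\eta,\Gamma)$-stable set. By Lemma \ref{lem:stable}(ii), the contract \eqref{eq:contract} has regret at most $(1+\eta)\Gamma$. Similarly, if $\sigma$ guarantees $c_t\le\eta\Gamma$ in every round, the pairs $(\sigma(\hist),0)$ form an $(\eta,\Gamma)$-stable set. Taking infima over $\sigma$ gives both upper bounds. The claim about limit points follows from the last paragraph of the proof of Lemma \ref{lem:reduce}. \hfill\qedsymbol

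\paragraph{Proof of Corollary \ref{cor:two}.}
The first claim combines the two parts of Lemma \ref{lem:stable}. Taking $\eta=1$ gives $\reg_0^*\le2\reg^*$. For sharpness, let $m\ge2$ and
\[
X=\{k\in[0,1]^2:k_2\le1-(1-k_1)^m\},\quad P=[-1,0]\times\R_+,\quad G=[0,1]\times\{0\}.
\]
Project 1 never pays by itself, but it makes project 2 possible. Since $p_2$ is unbounded, a contract with finite regret must permit a plan with $k_2=1$. The only such plan is $(1,1)$. Without payments, it is a best response when $p=(-1,0)$ and $g=(1,0)$. Thus $\reg_0^*\ge1$.

Now permit all of $X$ and pay $u/2$, where $u=1-k_1$. Fix $p=(-a,s)$ and $g=(g_1,0)$. Both a best response and a first-best plan can be chosen on the frontier $k_2=1-u^m$. Denote them by $u$ and $u'$. Up to a constant, profit on the frontier is $f(u)=au-su^m$, and the manager maximizes $f(u)+(\frac12-g_1)u$.

If $u'\ge u$, then $f(u')-f(u)\le(g_1-\frac12)(u'-u)\le(1-u)/2$, so regret is at most $\frac12$. If $u'<u$, then $u>0$, and the first-order condition gives $smu^{m-1}\le\frac32$. Hence $f(u')-f(u)\le su^m\le\frac{3}{2m}$. By Lemma \ref{lem:reduce}, $\reg^*\le\frac12+\frac{3}{2m}$. Let $m\to\infty$. \hfill\qedsymbol

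\section{Proof of Proposition \ref{prop:J}}

Under a common control, paths starting at $k$ and $k'$ differ by $e^{-t}(k-k')$. Since $h_G$ is sublinear,
\begin{equation}\label{eq:lip}
J(k)-J(k')\le\tfrac12h_G(k-k').
\end{equation}

\noindent
\textbf{Step 1: Part (i).} Let $k$ be a best response in $(p,g)$. Fix $y\in X$ and $s\in(0,1)$. In \eqref{eq:J}, use the target $y$ until $e^{-t}=1-s$, and take the supremum over continuations. This gives
\[
J(k)\ge\Bigl(s-\frac{s^2}{2}\Bigr)h_G(k-y)+(1-s)J\bigl(k+s(y-k)\bigr).
\]
The manager's optimality gives $J(k+s(y-k))\ge J(k)+s(p+g)\cdot(y-k)$. Substitute, rearrange, divide by $s$, and let $s\downarrow0$ to obtain
\[
J(k)\ge h_G(k-y)+(p+g)\cdot(y-k)\ge p\cdot(y-k).
\]
Regret is thus at most $J(k)+w^*(k)=\bar J$. Apply Lemma \ref{lem:reduce}(i).

\medskip\noindent
\textbf{Step 2: A discrete version of $J$.} For $\eta\in(0,1)$, let
\[
J_\eta(k)=\sup_{y_1,y_2,\dots}\sum_{t\ge1}(1-\eta)^{t-1}h_G(k_{t-1}-k_t),
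\qquad k_0=k,\quad k_t=T(k_{t-1},y_t).
\]
Here $k_{t-1}-k_t=\frac{\eta}{1+\eta}(k_{t-1}-y_t)$. Under common targets, the difference between two paths shrinks by the factor $1/(1+\eta)$ in each round. Since $\frac{\eta}{1+\eta}\sum_{t\ge0}\bigl(\frac{1-\eta}{1+\eta}\bigr)^t=\frac12$, the function $J_\eta$ also satisfies \eqref{eq:lip}. It is therefore continuous, and
\begin{equation}\label{eq:bellman}
J_\eta(k)=\max_{y\in X}\bigl\{h_G(k-T(k,y))+(1-\eta)J_\eta(T(k,y))\bigr\}.
\end{equation}

We claim that $\liminf_{\eta\downarrow0}J_\eta(k)\ge J(k)$. Fix a control $\nu$, and draw the targets $y_t$ independently from $\nu_{\eta(t-1)}$. As $y_t$ is independent of $k_{t-1}$, Jensen's inequality gives
\[
J_\eta(k)\ge\frac{\eta}{1+\eta}\sum_{t\ge1}(1-\eta)^{t-1}\,\mathbb E\bigl[h_G(\mathbb Ek_{t-1}-y_t)\bigr].
\]
The means $\mathbb Ek_t$ follow the implicit Euler scheme with step $\eta$ for the linear equation in \eqref{eq:J}. They converge to its solution uniformly on bounded time intervals. The expectations in the sum are bounded and $\nu$ is piecewise constant, so the right side converges to the integral in \eqref{eq:J}. This proves the claim.

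\medskip\noindent
\textbf{Step 3: Parts (ii) and (iii).} The assumption in (ii) implies $h_P(z)\ge\frac12h_G(z)+h_G(-z)$. Let $(k,w)$ maximize $w+J_\eta(k)$ over the contract, and call the maximum $M$. Let $y$ attain \eqref{eq:bellman}, and put $\tilde k=T(k,y)$. Take a successor $(k',w')$ from Lemma \ref{lem:stable}(i). Then
\begin{align*}
c_\eta(k,k',y)&=h_G(k-k')+(1+\eta)h_P(\tilde k-k')\\
&\ge h_G(k-k')+h_G(k'-\tilde k)+\tfrac12h_G(\tilde k-k')\\
&\ge h_G(k-\tilde k)+(1-\eta)\bigl(J_\eta(\tilde k)-J_\eta(k')\bigr)
=J_\eta(k)-(1-\eta)J_\eta(k').
\end{align*}
With \eqref{eq:stable}, this gives
\[
M\le\eta R+(1-\eta)\bigl(w'+J_\eta(k')\bigr)\le\eta R+(1-\eta)M.
\]
Hence $M\le R$, and Step 2 yields (ii).

If $P=\R^n$, a contract with finite regret permits all of $X$. Otherwise, we could strictly separate an omitted plan from the permitted set and scale up the separating vector $p$. Parts (i) and (ii) now give (iii). \hfill\qedsymbol

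\section{Proof of Proposition \ref{prop:shared}}

Normalize $K=1$, so that $k_0=x$. Let $\phi(z)=\sum_j(z_j-\frac32z_j^2)$, and let $e_j$ be the $j$th unit vector.

\medskip\noindent
\textbf{Step 1: The objective.} Here $h_G(z)=B\sum_jz_j^+$. Spreading each target onto the vertices $0,e_1,\dots,e_n$ preserves $\bar y_t$ and, by convexity, weakly raises the integrand in \eqref{eq:J}. For such controls,
\[
\mathbb E_{y\sim\nu_t}h_G(k_t-y)=B\sum_jk_{t,j}(1-\bar y_{t,j}).
\]
Substitute $\bar y_t=k_t+\dot k_t$ and integrate by parts. The objective becomes
\[
B\Bigl[\frac12\sum_jx_j^2+\int_0^\infty e^{-t}\phi(k_t)\,dt\Bigr].
\]
With $s=e^{-t}$, every path has $k_t\in sx+(1-s)X$. That is, $k_t\ge sx$ and $|k_t|\le s|x|+1-s$. The point $z(s)$ satisfies the Kuhn--Tucker conditions for maximizing the concave function $\phi$ on this set, with multiplier $1-3\ell(s)$ on the last constraint. So $J$ is at most the right side of \eqref{eq:Jshared}.

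\medskip\noindent
\textbf{Step 2: The pointwise maximizers form a path.} Put $\tau=e^t$. Let $\Lambda(\tau)$ be the largest $L$ with $\sum_j(L-x_j)^+\le\tau-1$. Then $\tau\ell(1/\tau)=\min\{\tau/3,\Lambda(\tau)\}$, and
\[
z(1/\tau)=\frac{x+Y(\tau)}{\tau},\qquad
Y_j(\tau)=\bigl(\min\{\tau/3,\Lambda(\tau)\}-x_j\bigr)^+.
\]
Each $Y_j$ is continuous, nondecreasing, and piecewise linear with finitely many pieces, and $Y(1)=0$. Hence $k_t=z(e^{-t})$ solves $\dot k_t=Y'(e^t)-k_t$, and we need only check $|Y'|\le1$. On a piece where the minimum is $\Lambda$, we have $|Y|=\tau-1$, so $|Y'|=1$. On a piece where it is $\tau/3$, every $z_j$ is at least $\frac13$. Since $|z|\le1$, this forces $n\le3$, so $|Y'|\le n/3\le1$. This proves \eqref{eq:Jshared}.

\medskip\noindent
\textbf{Step 3: The maximum.} The convex function $J$ is largest at a vertex, and $J(0)\le B\int_0^1(1-s)\,ds=B/2$. By symmetry, it remains to consider $x=e_1$. If $n\le2$, then $z_1=\max\{s,\frac13\}$, and its integral in \eqref{eq:Jshared} is $\frac1{54}$. If $n=2$, then $z_2=\min\{1-s,\frac13\}$, and its integral is $\frac4{27}$. Adding $\frac12$ gives $\rho_1$ and $\rho_2$.

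If $n\ge3$, then $z_1=s$ and $z_j=\frac{1-s}{n-1}$ for $j\ne1$ when $s\ge1/n$. When $s\le1/n$, every $z_j$ equals $1/n$. Thus
\[
\frac{J(e_1)}{B}=\frac32-\frac32\Bigl[\int_{1/n}^1\Bigl(s^2+\frac{(1-s)^2}{n-1}\Bigr)ds+\frac1{n^2}\Bigr]
=1-\frac{n+1}{2n^2}.
\]
All these values exceed $\frac12$, so $\bar J=\rho_nB$.

\medskip\noindent
\textbf{Step 4: The bounds.} The upper bound is Proposition \ref{prop:J}(i). If $B\le1$ and $\alpha\ge B/2$, then $[-B,B/2]^n\subseteq P$, so Proposition \ref{prop:J}(ii) applies. The environment $(\alpha e_1,0)$ shows that an optimal contract permits some $k$ with $\alpha(1-k_1)\le\reg^*$. By limited liability and \eqref{eq:lip},
\[
\reg^*\ge J(k)\ge J(e_1)-\frac B2(1-k_1)\ge\rho_nB-\frac{B}{2\alpha}\reg^*.
\]
This is the lower bound. Enlarging $P$ cannot lower $\reg^*$, so letting $\alpha\to\infty$ proves the last claim. \hfill\qedsymbol

\section{Proof of Proposition \ref{prop:compute}}

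\textbf{Part (i).} Put $\eta=1/m$ and $L=m^2$. Restrict targets to the $N$ given points. For $z=(k,w)$ and $z'=(k',w')$, let
\[
\Phi(z,z',y)=c_\eta(k,k',y)+w-(1-\eta)w'.
\]
This function is convex in $(z,z')$, and \eqref{eq:stable} reads $\Phi\le\eta R$. For each list $\hist=(y_1,\dots,y_L)$, introduce a variable $z_{\hist}\in X\times[0,R]$. Minimize $R$ subject to
\[
\Phi\bigl(z_{(y_1,\dots,y_L)},z_{(y_2,\dots,y_L,y)},y\bigr)\le\eta R
\qquad\text{for all }y_1,\dots,y_L,y.
\]
Expressing $h_P$ and $h_G$ by linear programming duality makes this a linear program of the stated size. Let $\hat R$ be its value. By Lemma \ref{lem:stable}(ii), its solution gives a contract with regret at most $(1+\eta)\hat R$.

To bound $\hat R$, take an optimal contract. Let $\zeta(\varnothing)$ be any of its points. Recursively, let $\zeta(\hist,y)$ be a successor of $\zeta(\hist)$ for the target $y$, as in Lemma \ref{lem:stable}(i). Define $z_{\hist}$ as the average of $\zeta$ over the $L+1$ suffixes of $\hist$, including the empty one.

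Pair each suffix of $\hist$ of length less than $L$ with its extension by $y$, which is a suffix of $(y_2,\dots,y_L,y)$. Each such pair has $\Phi\le\eta\reg^*$. The remaining pair is $(\zeta(\hist),\zeta(\varnothing))$. It has $\Phi\le2\Delta+\reg^*\le3\Delta$, because $\reg^*\le\Delta$. By convexity, the averages satisfy
\[
\Phi\le\eta\reg^*+\frac{3\Delta}{L+1}\le\eta(\reg^*+3\eta\Delta).
\]
Therefore $\reg^*\le(1+\eta)\hat R\le(1+\eta)(\reg^*+3\eta\Delta)\le\reg^*+7\eta\Delta$.

\medskip\noindent
\textbf{Part (ii).} Take a graph on $n$ vertices with adjacency matrix $A$ and independence number $\omega$. We use two known results. First, $z\cdot(I+A)z\ge|z|^2/\omega$ for all $z\ge0$ \citep{MS}. Second, it is NP-hard to approximate $\omega$ within any constant factor \citep{AS}.

Let $M=2I+A$ and $d_{ij}=2-M_{ij}$. Set
\begin{gather*}
X=\{k\ge0:|k|=1\},\qquad P=[-4,0]^n,\\
G=\{g\in[0,2]^n:g_i-g_j\le1\text{ whenever }A_{ij}=1\}.
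\end{gather*}
Then $\Delta\le6$. Every column of $d$ lies in $G$, and $g_i-g_j\le d_{ij}$ for all $g\in G$.

Let $U$ be a maximum independent set. Let $v$ equal $0$ on $U$ and $-2$ elsewhere. For each $j\in U$, take $g=(d_{ij})_i$ and $p=v-g$. Then $p_j=0$, and $-4\le p_i\le-2$ for $i\ne j$. Under any contract, these environments have a common best response $(k,w)$, whose regrets are at least $2(1-k_j)$. Some $j\in U$ has $k_j\le1/\omega$, so $\reg^*\ge2-2/\omega$.

In the other direction, $h_G(k-y)\le\sum_{i,j}k_iy_jd_{ij}=2-y\cdot Mk$ for $k,y\in X$. Along any path in \eqref{eq:J}, let $z_t=k_t-e^{-t}k_0$. Then $0\le z_t\le k_t$, $|z_t|=1-e^{-t}$, and $\bar y_t=z_t+\dot z_t$. The matrix $M$ is symmetric with nonnegative entries, so integration by parts gives
\[
\int_0^\infty e^{-t}\,\bar y_t\cdot Mk_t\,dt
\ge\frac32\int_0^\infty e^{-t}z_t\cdot Mz_t\,dt
\ge\frac{3}{2\omega}\int_0^\infty e^{-t}(1-e^{-t})^2dt=\frac1{2\omega}.
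\]
Together with Proposition \ref{prop:J}(i) and the lower bound, this shows that
\[
\frac1{2\omega}\le2-\reg^*\le\frac2\omega.
\]
With $m=168n$, the error $7\Delta/m$ is at most $1/(4\omega)$. An estimate of $\reg^*$ with this accuracy therefore determines $\omega$ within a factor of $9$. \hfill\qedsymbol

\end{document}
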